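\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\id}{\operatorname{id}}
\newcommand{\QI}{\operatorname{QI}}
\newcommand{\QS}{\operatorname{QS}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Quasi-isometry groups from metrics on doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every group is the quasi-isometry group of a hyperbolic graph, which can be taken countable if the group is Polish. The main theorem says that a group is the quasi-isometry group of a tame proper metric space if and only if it admits a $\sigma$-compact metrizable group topology. The space can then be taken to be a locally finite hyperbolic graph. In particular, all second countable locally compact groups occur. The same condition characterizes the quasisymmetry groups of metric continua and the bi-Lipschitz groups of compact metric spaces. For $\sigma$-compact real linear groups we obtain graphs of bounded degree. Unwanted symmetries are removed by means of idempotent metrics on doubles.
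\end{abstract}

\maketitle

\section*{Introduction}

The quasi-isometries of a metric space $X$, taken up to finite distance, form a group $\QI(X)$. Which groups arise in this way? For isometries the answer is known: arbitrary spaces give all groups \cite{deGroot,Sabidussi}, complete separable spaces give the Polish groups \cite{GK}, and proper spaces give the second countable locally compact groups \cite{MS}. Quasi-isometries are harder to control, because they do not see a small decoration of a space, while a large decoration tends to bring quasi-isometries of its own. The best result known to us is due to Heim, MacManus and Mineh \cite{HMM}. By gluing rigid rank one symmetric spaces, they realize each \emph{countable} group by uncountably many proper geodesic spaces, which are hyperbolic when the group is hyperbolic.

Our approach comes from the paper \cite{Manuilov} of Manuilov, where metrics on two copies of a space are treated as its partial symmetries. Their classes form an inverse semigroup, and an idempotent of this semigroup is determined by the growth class of the function $d(x,x')$, where $x'$ is the second copy of $x$. Thus a symmetry that respects an idempotent must preserve a function up to a bounded factor. We use this at small scales, on the boundary of a hyperbolic graph, and build a sequence of idempotent metrics into one space. Their sizes make the positions of the doubles recognizable, and their shapes single out the required group.

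In this way we show that every group is $\QI(X)$ for a hyperbolic graph $X$, countable if the group is Polish (Theorem \ref{all}). For proper spaces, the main result is that the groups $\QI(X)$ of tame spaces (see the definition below) are exactly the groups that admit a $\sigma$-compact metrizable group topology (Theorem \ref{main}). Each of them is realized by continuum many locally finite hyperbolic graphs. This covers all second countable locally compact groups, and gives hyperbolic spaces for all countable groups. Subgroups of $GL_n(\mathbb R)$ that are $\sigma$-compact are realized by graphs of bounded degree (Theorem \ref{linear}). Tameness cannot be dropped from the characterization (Example \ref{line}), and we do not classify the groups of proper spaces that are not tame.

Several other ingredients are borrowed. Making a continuum rigid by a dense set of decorations goes back to de Groot and Wille \cite{GW}. The spaces with prescribed homeomorphism group in \cite{deGroot} suggest another route to the first part of Theorem \ref{all}, but topological rigidity is of limited use for connected groups, since locally compact full homeomorphism groups are zero-dimensional \cite{Keesling}. Products of an interval with a snowflake, and the observation that their fibre-preserving quasisymmetries are bi-Lipschitz, are familiar from \cite{Tukia,SX}. Metrics with a dense set of shortcuts were used, for a different purpose, in \cite{LLR}.

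\bigskip

A map $f:X\to Y$ is an \emph{$n$-quasi-isometry} if its image is $n$-dense and
$$
\frac1n d(x,y)-n\leq d(fx,fy)\leq nd(x,y)+n,\qquad x,y\in X.
$$
Two maps are \emph{close} if $\sup_xd(fx,gx)<\infty$. Graphs are connected and carry the path metric. Hyperbolicity is meant in the sense of Gromov.

\begin{defn}[cf. \cite{Whyte}]
A metric space $X$ is \emph{tame} if for every $n$ there is $R_n$ such that any two close $n$-quasi-isometries $f,g$ of $X$ satisfy $\sup_xd(fx,gx)\leq R_n$.
\end{defn}

For instance, non-elementary hyperbolic groups are tame, and $\mathbb R$ is not.

A homeomorphism $F$ between metric spaces is a \emph{quasisymmetry} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(a,b)\leq\tau d(a,c)$ implies $d(Fa,Fb)\leq\eta(\tau)d(Fa,Fc)$. The quasisymmetries of $Z$ form a group $\QS(Z)$. For bounded connected spaces one may take $\eta(\tau)=n\max(\tau^n,\tau^{1/n})$ with some $n$, and both $F$ and $F^{-1}$ are H\"older continuous (\cite{Heinonen}, Chapter 11).

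A metric space has \emph{bounded turning} if there is $C$ such that any two points $w,v$ are joined by a path of diameter at most $Cd(w,v)$.

\section{Metrics from functions}

Let $(W,d)$ be a metric space. As in \cite{Manuilov}, a \emph{metric on the double} of $W$ is a metric on the union $W\sqcup W'$ of two copies of $W$ that equals $d$ on each copy and keeps the copies a positive distance apart. For a $1$-Lipschitz function $\varphi$ on $W$ with $\inf\varphi>0$, set
$$
d_\varphi(w,v')=\inf_{z\in W}[d(w,z)+\varphi(z)+d(z,v)].
$$

\begin{lem}\label{double}
This formula defines a metric on the double of $W$, and
$$
d_\varphi(w,v')=d_\varphi(v,w')\geq d(w,v)+\inf\varphi,\qquad d_\varphi(w,w')=\varphi(w).
$$
If $f:W\to W$ is $L$-Lipschitz and $\varphi\circ f\leq L\varphi$, then $d_\varphi(fw,(fv)')\leq Ld_\varphi(w,v')$.
\end{lem}
\begin{proof}
Symmetry and the lower bound are clear. Together with the fact that $d_\varphi$ is $1$-Lipschitz in each variable, they give the triangle inequalities. As $2d(w,z)+\varphi(z)\geq\varphi(w)$, the infimum defining $d_\varphi(w,w')$ is attained at $z=w$. For the last claim, use $fz$ in place of $z$.
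\end{proof}

The metric $d_\varphi$ is idempotent up to a factor of two for the composition of \cite{Manuilov}, namely $d_\varphi\leq d_\varphi\circ d_\varphi\leq 2d_\varphi$. We now bend a cylinder over $W$ until its two ends form this double.

\begin{lem}\label{ring}
Let $\varphi\leq r/2$. Then
$$
D\bigl((w,s),(v,t)\bigr)=\min\bigl\{d(w,v)+|s-t|,\ d_\varphi(w,v')+r-|s-t|\bigr\}
$$
is a metric on $W\times[0,r]$. It satisfies $D((w,0),(w,r))=\varphi(w)$ and
\begin{equation}\label{lower}
D\bigl((w,s),(v,t)\bigr)\geq d(w,v)+\min\bigl\{|s-t|,\ r-|s-t|+\inf\varphi\bigr\}.
\end{equation}
In particular, it equals $d(w,v)+|s-t|$ when $|s-t|\leq r/2$.
\end{lem}
\begin{proof}
Only the triangle inequality does not follow at once from Lemma \ref{double}. Consider the distances from $(w,s)$ to $(v,t)$ and from $(v,t)$ to $(z,u)$. If both are given by the first expression, there is nothing to prove. If exactly one is, their sum is at least $d_\varphi(w,z')+r-|s-u|$. If neither is, their sum is at least
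$$
d(w,z)+2r-|s-t|-|t-u|\geq d(w,z)+|s-u|,
$$
since a triangle in $[0,r]$ has perimeter at most $2r$.
\end{proof}

We call this space the \emph{ring} of length $r$ with gap $\varphi$. The groups that rings allow us to realize are the following ones.

\begin{defn}
Let $\Psi$ be a family of non-negative functions on $W$. Denote by $G(W,\Psi)$ the group of bijections $f$ of $W$ for which there is $L\geq1$ such that both $h=f$ and $h=f^{-1}$ satisfy
$$
d(hw,hv)\leq Ld(w,v),\qquad\psi(hw)\leq L\psi(w)
$$
for all $w,v\in W$ and all $\psi\in\Psi$.
\end{defn}

It is essential here that $L$ does not depend on $\psi$. We also need a well-known remark.

\begin{lem}\label{snow}
Every Lipschitz path in $(W,\sqrt d)$ is constant.
\end{lem}
\begin{proof}
Such a path satisfies $d(\gamma(s),\gamma(t))\leq L^2|s-t|^2$. Dividing $[s,t]$ into $n$ equal parts improves the bound to $L^2|s-t|^2/n$.
\end{proof}

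\section{A tree of rings}\label{S-tree}

In this section and the next one, $W$ is a non-empty complete bounded metric space with bounded turning, and $\Psi$ is a non-empty countable family of non-negative Lipschitz functions on $W$.

We begin with three changes that do not affect $G(W,\Psi)$. First, rescale $d$ and each $\psi\in\Psi$ so that $\diam W\leq1$ and $\psi$ is $1$-Lipschitz with values in $[0,1]$. Second, replace $\Psi$ by the family of all $(\psi+1/n)/2$, $\psi\in\Psi$, $n\in\mathbb N$. Third, replace $d$ by $\sqrt d$. After this, $\Psi=\{\psi_1,\psi_2,\ldots\}$ consists of $1$-Lipschitz functions with $0<\inf\psi_j\leq\sup\psi_j\leq1$, and all Lipschitz paths in $W$ are constant. Let $C$ be the bounded turning constant of the new metric.

Choose positive numbers $r_1,r_2,\ldots$ such that
\begin{equation}\label{scales}
r_1\leq\frac12,\qquad r_{j+1}\leq\inf\varphi_j,\quad\mbox{where }\varphi_j=r_j^{j+1}\psi_j.
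\end{equation}
Then $r_{j+1}\leq r_j^{j+1}\leq r_j/2$. In particular, $jr_j\leq1$ and $\sum_{i\geq j}r_i\leq2r_j$.

Fix a bijection $j\mapsto(i(j),q(j))$ from $\{2,3,\ldots\}$ onto $\mathbb N\times(\mathbb Q\cap(0,1))$ with $i(j)<j$. In the Banach space $l_1$, with the standard basis $e_1,e_2,\ldots$, set
$$
p_1=0,\qquad p_j=p_{i(j)}+q(j)r_{i(j)}e_{i(j)},\qquad I_j=p_j+[0,r_j]e_j.
$$
Thus a new segment is attached at each interior rational point of each segment. Let $T_n=I_1\cup\cdots\cup I_n$, and let $T$ be the closure of $\bigcup_nT_n$. Write $t_j$ for the coordinates of $t\in T$, and $P_n$ for the projection onto the first $n$ coordinates.

\begin{lem}\label{tree}
The space $T$ is compact and geodesic, and $P_n(T)=T_n$. Every point of $T$ is the limit of a subsequence of $(p_j)$. If $t\in T$ and $t_j\neq0$, then $\|t-p_j\|\leq2r_j$.
\end{lem}
\begin{proof}
The set $T$ is closed in the compact set $\prod_j[0,r_j]$. For $s\in T_{n-1}$ and $t\in I_n$ we have $\|s-t\|=\|s-p_n\|+\|p_n-t\|$. So each $T_n$ is geodesic, and by compactness so is $T$. For $j>n$ we have $P_n(I_j)=\{P_np_j\}$ with $p_j\in T_{j-1}$, and induction gives $P_n(T)=T_n$. The points $p_j$ are dense in $T$, which has no isolated points. Finally, $t_j\neq0$ implies $P_jt\in I_j$, whence $\|t-p_j\|\leq\sum_{i\geq j}r_i$.
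\end{proof}

Let $D_j$ be the metric of the ring of length $r_j$ with gap $\varphi_j$. Define a metric on $Z=W\times T$ by
$$
D\bigl((w,s),(v,t)\bigr)=\sup_jD_j\bigl((w,s_j),(v,t_j)\bigr).
$$
For $w\in W$, the points
$$
a_j(w)=(w,p_j),\qquad b_j(w)=(w,p_j+r_je_j)
$$
face each other across the $j$-th gap.

\begin{lem}\label{estimates}
Let $a=(w,s)$, $b=(v,t)$ and $\delta=D(a,b)$.
\begin{enumerate}
\item We have $d(w,v)\leq\delta\leq d(w,v)+\|s-t\|$. The second inequality is an equality if $s,t\in I_j$ and $\|s-t\|\leq r_j/2$.
\item If $\delta<r_j$, then $|s_i-t_i|\leq\delta$ for all $i<j$.
\item The points $a$, $b$ are joined by a path of diameter at most $C\delta+\|s-t\|$.
\item We have $D(a_j(w),b_j(w))=\varphi_j(w)$, while every path joining these two points has diameter at least $r_j/2$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) follows from Lemma \ref{ring}. For $i<j$ we have $\inf\varphi_i\geq r_{i+1}\geq r_j$, so (2) follows from (\ref{lower}). By (2), $\delta<r_j$ implies $\|s-t\|\leq j\delta+2r_j$. Together with (1), this shows that $D$ is uniformly equivalent to the product metric.

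For (3), move first in $W$ and then along a geodesic of $T$. The equality in (4) holds by Lemma \ref{ring}. A path from $a_j(w)$ to $b_j(w)$ contains a point whose $j$-th coordinate is $r_j/2$, and by (\ref{lower}) this point is at distance at least $r_j/2$ from $a_j(w)$.
\end{proof}

The uniform equivalence just noted gives the following.

\begin{cor}\label{topology}
The space $Z$ is complete, bounded and connected. It is separable if $W$ is separable, and compact if $W$ is compact.
\end{cor}

\section{Quasisymmetries}

The sizes of the gaps differ so much that a quasisymmetry cannot confuse them.

\begin{lem}\label{fibres}
Every $F\in\QS(Z)$ maps each fibre $W\times\{t\}$ onto itself.
\end{lem}
\begin{proof}
Choose $A\geq1$ and $0<\alpha\leq1$ such that $F$ and $F^{-1}$ are H\"older with constant $A$ and exponent $\alpha$. Fix $w\in W$. By Lemma \ref{estimates}(4),
$$
\delta_j:=D(Fa_j(w),Fb_j(w))\leq Ar_j^{\alpha(j+1)},
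$$
so $\delta_j<r_j$ for large $j$.

Let $s,u$ be the $T$-components of $Fa_j(w)$ and $Fb_j(w)$, and suppose that $s_j=u_j=0$. By Lemma \ref{estimates}(2), $\|s-u\|\leq j\delta_j+2r_{j+1}$. Join the two points by the path from Lemma \ref{estimates}(3) and apply $F^{-1}$. We get a path from $a_j(w)$ to $b_j(w)$ of diameter at most
\begin{equation}\label{small}
A\bigl((C+j)\delta_j+2r_j^{j+1}\bigr)^\alpha.
\end{equation}
As $jr_j\leq1$, this is $o(r_j)$ for $j\to\infty$. For large $j$ this contradicts Lemma \ref{estimates}(4).

Hence, for all large $j$, one of $s_j,u_j$ is non-zero, and by Lemma \ref{tree} one of $s,u$ lies within $2r_j$ of $p_j$. Given $t\in T$, pass to a subsequence with $p_j\to t$. Both $a_j(w)$ and $b_j(w)$ converge to $(w,t)$, so $F(w,t)\in W\times\{t\}$. The same argument applies to $F^{-1}$.
\end{proof}

\begin{thm}\label{QS}
The map $f\mapsto f\times\id$ is an isomorphism of $G(W,\Psi)$ onto $\QS(Z)$. Every quasisymmetry of $Z$ is bi-Lipschitz.
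\end{thm}
\begin{proof}
Let $f\in G(W,\Psi)$, with constant $L$. By Lemma \ref{double}, $f^{\pm1}\times\id$ is $L$-Lipschitz for every $D_j$, hence for $D$.

Conversely, let $F\in\QS(Z)$, and set $H=\eta(1)$, so that
\begin{equation}\label{weak}
D(a,b)\leq D(a,c)\quad\mbox{implies}\quad D(Fa,Fb)\leq HD(Fa,Fc).
\end{equation}
By Lemma \ref{fibres}, $F(w,t)=(f_tw,t)$, where each $f_t$ is a bijection of $W$.

First, we show that $f_t$ does not depend on $t$. Let $s,t\in I_j$ with $\|s-t\|\leq r_j/2$, let $w\in W$, and set $v=f_t^{-1}f_sw$. Apply (\ref{weak}) to $a=(w,s)$, $b=(w,t)$, $c=(v,t)$. By Lemma \ref{estimates}(1), we get
$$
d(f_sw,f_tw)+\|s-t\|\leq H\|s-t\|.
$$
So $t\mapsto f_tw$ is a Lipschitz path on $I_j$, and hence is constant there. The union of the segments $I_j$ is dense, and each $T_n$ is connected. Therefore $F=f\times\id$ for a single bijection $f$.

Second, let $\rho=d(w,v)\leq r_1/2$. Applying (\ref{weak}) to $a=(w,0)$, $b=(v,0)$, $c=(w,\rho e_1)$, we get $d(fw,fv)\leq H\rho$. As $W$ is bounded, $f$ is Lipschitz.

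Third, let $\rho=\varphi_j(w)$, so that $\rho\leq r_j/2$. Applying (\ref{weak}) to $a=a_j(w)$, $b=b_j(w)$, $c=(w,p_j+\rho e_j)$, we get $\varphi_j(fw)\leq H\varphi_j(w)$. Thus $\psi_j\circ f\leq H\psi_j$, with $H$ independent of $j$.

The same estimates hold for $F^{-1}$, with its own constant, so $f\in G(W,\Psi)$.
\end{proof}

\begin{prop}\label{many}
There are continuum many sequences $(r_j)$ satisfying (\ref{scales}) for which the spaces $Z$ are pairwise not quasisymmetric.
\end{prop}
\begin{proof}
Set $\lambda_1=1/2$ and $\lambda_{n+1}=\lambda_n^{n+1}\min_{j\leq n}\inf\psi_j$. For an infinite set $E=\{n_1<n_2<\cdots\}\subset\mathbb N$, the sequence $r_j=\lambda_{n_j}$ has $\inf\varphi_j\geq\lambda_{n_j+1}$. So it satisfies (\ref{scales}) and defines a space $Z_E$.

Let $E'$ be another infinite set and $n\notin E'$. As in Lemma \ref{estimates}(2),(3), two points of $Z_{E'}$ at distance $\delta<\lambda_n$ are joined by a path of diameter at most $(C+n)\delta+2\lambda_{n+1}$.

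Suppose that $E\setminus E'$ is infinite and that $F:Z_E\to Z_{E'}$ is a quasisymmetry. For large $j$ with $n_j\notin E'$, the argument of Lemma \ref{fibres} gives a path from $a_j(w)$ to $b_j(w)$ whose diameter is bounded by (\ref{small}), with $C+n_j$ in place of $C+j$. As $n_jr_j\leq1$, this bound is again $o(r_j)$, a contradiction. It remains to take continuum many infinite subsets of $\mathbb N$ with pairwise finite intersections.
\end{proof}

\section{Hyperbolic graphs}

Recall that a complete bounded metric space $(Z,D)$ with more than one point has a \emph{truncated hyperbolic approximation} $X$. This is a graph with a root $o$, whose vertices of level $k$ correspond to the points of a maximal $6^{-k}$-separated subset of $Z$. Edges join only vertices of equal or adjacent levels whose points are at distance $O(6^{-k})$. So $X$ is countable if $Z$ is separable, locally finite if $Z$ is compact, and of bounded degree if $Z$ is doubling.

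For connected $Z$ we use the following known facts (\cite{BuS}, Chapters 5--7; see also \cite{Paulin,BoS}).
\begin{itemize}
\item[(h1)] The graph $X$ is hyperbolic, its boundary is $Z$, and $D(z,z')$ is comparable to $6^{-(z|z')_o}$, where $(\cdot|\cdot)_o$ is the Gromov product. There is $c$ such that every vertex $x$ satisfies $(x|z)_o\geq d(o,x)-c$ for some $z\in Z$.
\item[(h2)] A quasi-isometry between two such graphs induces a quasisymmetry of the boundaries. This respects composition, and close maps induce the same quasisymmetry.
\item[(h3)] Every quasisymmetry of the boundaries is induced by a quasi-isometry.
\end{itemize}

The next consequence is also standard.

\begin{lem}\label{boundary}
If $Z$ is connected, then $X$ is tame and $\QI(X)\cong\QS(Z)$.
\end{lem}
\begin{proof}
Let $x$ be a vertex, and take $z$ as in (h1). Since $Z$ is connected, there are $z',z''$ such that the three distances between $z,z',z''$ are comparable to $6^{-d(o,x)}$. By (h1), the three Gromov products of these points based at $x$ are then bounded independently of $x$. In other words, $x$ is a centre of the ideal triangle $z,z',z''$.

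A centre of an ideal triangle is unique up to a uniformly bounded error. By stability of quasi-geodesics, an $n$-quasi-isometry takes it to a centre of the image triangle, up to an error depending only on $n$ and $X$. So two $n$-quasi-isometries with the same boundary map are at a distance bounded in terms of $n$ and $X$. Together with (h2) and (h3), this proves both claims.
\end{proof}

Combining this with Corollary \ref{topology}, Theorem \ref{QS} and Proposition \ref{many}, we obtain the following.

\begin{cor}\label{graph}
Let $W$ be a non-empty complete bounded metric space with bounded turning, and $\Psi$ a non-empty countable family of non-negative Lipschitz functions on $W$. Then $G(W,\Psi)\cong\QI(X)$ for continuum many pairwise non-quasi-isometric tame hyperbolic graphs $X$. They are countable if $W$ is separable, and locally finite if $W$ is compact.
\end{cor}

\section{Arbitrary groups}

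It remains to present groups in the form $G(W,\Psi)$. A function constrains the image of one point at a time, so we need a space $W$ whose points record pairs.

Let $(K,d)$ be a non-empty complete metric space with bounded turning and $\diam K\leq1$. Its cone consists of the symbols $sx$, where $s\in[0,1]$ and $x\in K$, with all $0x$ identified. We give the cone the metric
$$
c(s_1x_1,s_2x_2)=|s_1-s_2|+\min(s_1,s_2)\sqrt{d(x_1,x_2)}.
$$
Let $W_K$ be the product of two copies of the cone, with the maximum metric. We call $s$ and $t$ the \emph{heights} of $(sx,ty)\in W_K$.

The space $W_K$ is complete and bounded, and it is separable or compact when $K$ is. It has bounded turning: in each cone, descend to the smaller height and then follow a path in $K$. An $L$-Lipschitz map $g:K\to K$, $L\geq1$, induces an $L$-Lipschitz map $(sx,ty)\mapsto(s\,gx,t\,gy)$ of $W_K$.

\begin{lem}\label{product}
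Let $f:W_K\to W_K$ be a Lipschitz map that preserves both heights. Then $f(sx,ty)=(s\,f_1x,t\,f_2y)$ for some maps $f_1,f_2:K\to K$.
\end{lem}
\begin{proof}
Fix $x,y$, and write $f(sx,ty)=(s\,u(s,t),t\,v(s,t))$ for $s,t>0$. The maps $u,v:(0,1]^2\to(K,\sqrt d)$ are locally Lipschitz, so they are constant by Lemma \ref{snow}. Letting $t\to0$, we see that $u$ does not depend on $y$. Similarly, $v$ does not depend on $x$.
\end{proof}

\begin{prop}\label{isometries}
For every non-empty complete metric space $Y$ there are $K$ as above and a countable family $\Psi$ of non-negative Lipschitz functions with $\Iso(Y)\cong G(W_K,\Psi)$. If $Y$ is separable, so is $K$.
\end{prop}
\begin{proof}
Replacing $d$ by $d/(1+d)$, assume that $\diam Y\leq1$. Identify $y\in Y$ with $d(y,\cdot)\in l_\infty(Y)$, and let $K$ be the closed convex hull of $Y$. Then $Y$ is closed in $K$, and $d(x,y)=x(y)$ for $x\in K$, $y\in Y$. So every isometry of $Y$ extends to exactly one isometry of $K$.

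Consider the four Lipschitz functions
$$
s,\qquad t,\qquad st\,d(x,y),\qquad s\dist(x,Y)
$$
of $(sx,ty)\in W_K$. Let $\Psi$ consist of all $|\theta-q|$, where $\theta$ is one of these functions and $q\in\mathbb Q$. Clearly $\Iso(Y)$ embeds in $G(W_K,\Psi)$.

Let $f\in G(W_K,\Psi)$. Then $|\theta(fw)-q|\leq L|\theta(w)-q|$ for all rational $q$, so $\theta\circ f=\theta$. The first two functions show that Lemma \ref{product} applies. The third gives $d(f_1x,f_2y)=d(x,y)$, so $f_1=f_2$ is an isometry of $K$. The fourth gives $f_1(Y)=Y$.
\end{proof}

\begin{thm}\label{all}
Every group is isomorphic to $\QI(X)$ for a tame hyperbolic graph $X$. If the group is Polish, then $X$ can be taken countable.
\end{thm}
\begin{proof}
Every group is the automorphism group of a graph \cite{deGroot,Sabidussi}, hence the isometry group of a complete metric space. Every Polish group is the isometry group of a complete separable metric space \cite{GK}. Apply Proposition \ref{isometries} and Corollary \ref{graph}.
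\end{proof}

\section{Proper spaces}

For a locally finite graph we need $K$ to be compact. We shall let the group act on $K$ with unbounded Lipschitz constants, and recover it from their growth.

By a \emph{length} on a Hausdorff topological group $G$ we mean a function $|\cdot|:G\to\{0,1,2,\ldots\}$ such that $|1|=0$, $|g^{-1}|=|g|$, $|gh|\leq|g|+|h|$, and all the sets $B_n=\{g:|g|\leq n\}$ are compact. If $G$ is the union of compact symmetric sets $C_1\subset C_2\subset\cdots$, then
\begin{equation}\label{length}
|g|=\min\{n_1+\cdots+n_k:\ k\geq0,\ g\in C_{n_1}\cdots C_{n_k}\}
\end{equation}
is a length, since each $B_n$ is a finite union of products of compact sets.

\begin{prop}\label{cut}
Let $G$ be a group with a length, acting on a compact metric space $K$ with bounded turning and $\diam K\leq1$. Suppose that the orbit maps are continuous, that each $g\in G$ is $2^{|g|}$-Lipschitz, and that some $x_0\in K$ has trivial stabilizer. Then $G\cong G(W_K,\Psi)$ for a countable family $\Psi$ of non-negative Lipschitz functions.
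\end{prop}
\begin{proof}
For $z\in W_K$ and $\rho\geq0$, set
$$
\psi_{z,\rho}(w)=\sup_{g\in G}2^{-|g|}\max\{0,\rho-d(gw,z)\}.
$$
This is $1$-Lipschitz in each of $w$, $z$ and $\rho$. Let $\Psi$ consist of these functions with $z$ in a countable dense set and $\rho$ rational. For $h\in G$ we have $|g|\geq|gh|-|h|$, so $\psi_{z,\rho}(hw)\leq2^{|h|}\psi_{z,\rho}(w)$. Hence $G$ embeds in $G(W_K,\Psi)$.

Let $f\in G(W_K,\Psi)$, with constant $L$. By continuity, $\psi_{z,\rho}\circ f\leq L\psi_{z,\rho}$ for all $z$ and $\rho$. Choose $n$ with $2^n>L$. Given $w$, take $z=fw$ and $\rho=\dist(fw,B_nw)$. The elements of $B_n$ contribute zero to $\psi_{z,\rho}(w)$, so
$$
\rho=\psi_{z,\rho}(fw)\leq L\psi_{z,\rho}(w)\leq L2^{-n}\rho.
$$
Thus $\rho=0$. Since $B_nw$ is compact, $fw\in B_nw$.

In particular, $f$ preserves the heights. The maps $f_1,f_2$ given by Lemma \ref{product} have the property that $(f_1x,f_2y)$ lies in the $G$-orbit of $(x,y)$ for all $x,y\in K$. Let $g$ be the unique element with $f_1x_0=gx_0$. Taking $x=x_0$, we get $f_2=g$. Taking then $y=x_0$, we get $f_1=g$.
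\end{proof}

\begin{lem}\label{action}
Let $G$ be a Hausdorff topological group which is a countable union of compact metrizable subsets. Then $G$ has a length and an action as in Proposition \ref{cut}.
\end{lem}
\begin{proof}
Define a length by (\ref{length}). The set $G\setminus\{1\}$ is $\sigma$-compact, so $\{1\}$ is a countable intersection of open sets. Therefore the Birkhoff--Kakutani construction gives a continuous left-invariant metric $\delta\leq1$ on $G$ (\cite{HR}, Theorem 8.2).

Let $K$ be the set of all $1$-Lipschitz functions $x:(G,\delta)\to[0,1]$, with
$$
d(x,y)=\sup_{h\in G}2^{-|h|}|x(h)-y(h)|,\qquad(gx)(h)=x(g^{-1}h).
$$
Pointwise convergence in $K$ is uniform on each of the $\delta$-compact sets $B_n$. So $d$ induces the topology of pointwise convergence. It follows that $K$ is compact and that the orbit maps are continuous. The set $K$ is convex and $d$ comes from a norm, so $K$ has bounded turning. The inequality $d(gx,gy)\leq2^{|g|}d(x,y)$ follows from $|g^{-1}h|\leq|g|+|h|$. Finally, for $x_0=\delta(1,\cdot)$ we have $gx_0=\delta(g,\cdot)$, so $x_0$ has trivial stabilizer.
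\end{proof}

The next statement goes in the opposite direction.

\begin{prop}\label{converse}
If $X$ is a tame proper metric space, then $\QI(X)$ has a Hausdorff group topology in which it is a countable union of compact metrizable subsets.
\end{prop}
\begin{proof}
Passing to a maximal $1$-separated subset changes neither $\QI(X)$ nor tameness. So assume that all balls in $X$ are finite. Fix $o\in X$, and let $Q_n$ be the set of $n$-quasi-isometries $f$ of $X$ with $d(fo,o)\leq n$.

For $f\in Q_n$, each point has only finitely many possible images, and there are only finitely many points that can be mapped into a given ball. Hence $Q_n$ is compact and metrizable in the topology of pointwise convergence. By tameness, closeness on $Q_n$ is the closed relation $\sup_xd(fx,gx)\leq R_n$. So the image $C_n$ of $Q_n$ in $\QI(X)$ is compact and metrizable in the quotient topology, and the inclusions $C_n\subset C_{n+1}$ are embeddings.

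For each $n$ there is $m$ with $Q_n\circ Q_n\subset Q_m$ and $C_n^{-1}\subset C_m$. Composition $Q_n\times Q_n\to Q_m$ is continuous, as $X$ is discrete. Hence multiplication $C_n\times C_n\to C_m$ is continuous. Inversion $C_n\to C_m$ then has a closed graph, so it is continuous too.

Give $\QI(X)=\bigcup_nC_n$ the direct limit topology. The direct limit of an increasing sequence of compact Hausdorff spaces is Hausdorff, and its square is the direct limit of their squares \cite{FT}. So this is a Hausdorff group topology.
\end{proof}

\begin{thm}\label{main}
For a group $G$, the following conditions are equivalent:
\begin{enumerate}
\item $G$ admits a $\sigma$-compact metrizable group topology;
\item $G\cong\QI(X)$ for a tame locally finite hyperbolic graph $X$;
\item $G\cong\QI(X)$ for a tame proper metric space $X$;
\item $G\cong\QS(Z)$ for a compact connected metric space $Z$;
\item $G$ is isomorphic to the group of all bi-Lipschitz homeomorphisms of a compact metric space.
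\end{enumerate}
If they hold, then the graphs in (2) fall into continuum many quasi-isometry classes.
\end{thm}
\begin{proof}
Let $(1')$ be the condition that $G$ has a topology as in Lemma \ref{action}. Clearly (1) implies $(1')$, and (2) implies (3). By Proposition \ref{converse}, (3) implies $(1')$.

Assume $(1')$. By Lemma \ref{action} and Proposition \ref{cut}, $G\cong G(W_K,\Psi)$ with $W_K$ compact. Corollary \ref{topology} and Theorem \ref{QS} give (4) and (5). Corollary \ref{graph} gives (2) and the last claim.

Assume (4) or (5), and give $G$ the topology of uniform convergence, which is a metrizable group topology. In the case (4), consider the set of those $F$ for which both $F$ and $F^{-1}$ are quasisymmetries with $\eta(\tau)=n\max(\tau^n,\tau^{1/n})$. In the case (5), consider the set of $n$-bi-Lipschitz homeomorphisms. These sets exhaust $G$, and they are compact by the Arzel\`a--Ascoli theorem. This gives (1).
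\end{proof}

\section{Examples}

\begin{example}
Every second countable locally compact group satisfies (1) of Theorem \ref{main}. So $\mathbb R$, $\mathbb Q_p$, all connected Lie groups and all countable groups are quasi-isometry groups of locally finite hyperbolic graphs.
\end{example}

\begin{example}
Local compactness is not needed. The group of bounded sequences of integers satisfies (1) with the topology of pointwise convergence. So does $\bigcup_nSO(n)$, with the operator norm topology.
\end{example}

\begin{example}
The group $S_\infty$ of all permutations of $\mathbb N$ is Polish, so it is the quasi-isometry group of a countable tame hyperbolic graph. Every Hausdorff group topology on $S_\infty$ contains the topology of pointwise convergence \cite{Gaughan}, which is not $\sigma$-compact. Hence $S_\infty$ is not the quasi-isometry group of any tame proper space.
\end{example}

\begin{example}\label{line}
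The group $\QI(\mathbb R)$ does not satisfy (1). Indeed, let $u,v$ be non-commuting increasing piecewise linear homeomorphisms of $[1,2]$. For $E\subset\mathbb N$, set $u_E(x)=2^nu(2^{-n}x)$ for $x\in[2^n,2^{n+1}]$, $n\in E$, and $u_E(x)=x$ elsewhere. Define $v_E$ in the same way. The classes of $u_E$ and $v_{E'}$ commute if and only if $E\cap E'$ is finite.

Let $E$ run over an uncountable family of infinite sets with pairwise finite intersections. In any Hausdorff group topology, the elements not commuting with $[v_E]$ form an open set. It contains $[u_E]$ and no other $[u_{E'}]$. So the classes $[u_E]$ form an uncountable discrete subspace, which is impossible in a $\sigma$-compact metrizable space.
\end{example}

\section{Bounded degree version}

Recall that a metric space is \emph{doubling} if every ball is covered by a uniformly bounded number of balls of half the radius.

\begin{lem}\label{doubling}
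If $W$ is doubling, then the numbers $r_j$ in Section \ref{S-tree} can be chosen so that $Z$ is doubling.
\end{lem}
\begin{proof}
Replacing $d$ by $\sqrt d$ preserves the doubling property. Consider the pseudometric
$$
\beta(s,t)=\sup_j\dist(s_j-t_j,r_j\mathbb Z)
$$
on $T$, which closes each $I_j$ into a circle. By (\ref{lower}), $\beta(s,t)\leq D((w,s),(v,t))$.

The point $p_j$ is an interior point of $I_{i(j)}$, different from all earlier attaching points. So it lies on none of the other circles with index $i<j$. The positive numbers $\beta(p_j,I_i)$ depend only on $r_1,\ldots,r_{j-1}$. Hence, in addition to (\ref{scales}), we may require that
\begin{equation}\label{apart}
\beta(p_j,I_i)>33r_j\qquad\mbox{for }i<j,\ i\neq i(j).
\end{equation}

The ball of radius $\rho$ about $(w,t)$ lies in $B(w,\rho)\times S$, where $S=\{s:\beta(s,t)\leq\rho\}$. By Lemma \ref{estimates}(1), it suffices to cover $S$ by a bounded number of norm balls of radius $\rho/4$. If $r_1\leq\rho/16$, then one ball is enough. Otherwise let $n$ be the largest index with $r_n>\rho/16$. Then $\|s-P_ns\|\leq\rho/8$ on $T$, so it suffices to cover $P_n(S)$ by a bounded number of balls of radius $\rho/8$.

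The set $P_n(S)\subset T_n$ has $\beta$-diameter at most $2\rho$. Let $j\leq n$ be the largest index such that it meets $I_j$. If it also meets $I_i$ with $i<j$, then $\beta(p_j,I_i)\leq r_j+2\rho<33r_j$, so $i=i(j)$ by (\ref{apart}). Thus $P_n(S)$ lies in at most two segments, and in each of them it lies in two intervals of length at most $4\rho$. This gives the required cover.
\end{proof}

\begin{thm}\label{linear}
Every $\sigma$-compact subgroup $G$ of $GL_n(\mathbb R)$ is isomorphic to $\QI(X)$ for a tame hyperbolic graph $X$ of bounded degree.
\end{thm}
\begin{proof}
Extend the action of $GL_n(\mathbb R)$ from $\mathbb R^n$ to $\mathbb RP^n$. Let $K=(\mathbb RP^n)^n$, with the diagonal action and a Riemannian metric of diameter at most $1$. A basis of $\mathbb R^n$ is a point of $K$ with trivial stabilizer, and each $g\in G$ is bi-Lipschitz on $K$.

Write $G$ as an increasing union of compact symmetric sets $C'_m$, and let $C_m$ consist of the $2^m$-bi-Lipschitz elements of $C'_m$. For the length (\ref{length}), every $g$ is $2^{|g|}$-Lipschitz. So Proposition \ref{cut} applies.

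The cone over $K$ is doubling. Indeed, a ball of radius $\rho$ centred at height $s\leq2\rho$ lies in a copy of the whole compact cone scaled by $\min(3\rho,1)$. On a ball with $s>2\rho$, the metric is uniformly comparable to that of the product of an interval with $(K,s\sqrt d)$. Hence $W_K$ is doubling, and by Lemma \ref{doubling} so is $Z$. Its hyperbolic approximation has bounded degree, and Theorem \ref{QS} and Lemma \ref{boundary} complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BoS} M. Bonk, O. Schramm. Embeddings of Gromov hyperbolic spaces. \emph{Geom. Funct. Anal.} \textbf{10} (2000), 266--306.

\bibitem{BuS} S. Buyalo, V. Schroeder. \emph{Elements of Asymptotic Geometry}. European Mathematical Society, 2007.

\bibitem{FT} S. P. Franklin, B. V. Smith Thomas. A survey of $k_\omega$-spaces. \emph{Topology Proc.} \textbf{2} (1977), 111--124.

\bibitem{GK} S. Gao, A. S. Kechris. On the classification of Polish metric spaces up to isometry. \emph{Mem. Amer. Math. Soc.} \textbf{161} (2003), no. 766.

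\bibitem{Gaughan} E. D. Gaughan. Topological group structures of infinite symmetric groups. \emph{Proc. Nat. Acad. Sci. USA} \textbf{58} (1967), 907--910.

\bibitem{deGroot} J. de Groot. Groups represented by homeomorphism groups I. \emph{Math. Ann.} \textbf{138} (1959), 80--102.

\bibitem{GW} J. de Groot, R. J. Wille. Rigid continua and topological group-pictures. \emph{Arch. Math.} \textbf{9} (1958), 441--446.

\bibitem{HMM} P. Heim, J. MacManus, L. Mineh. Realising all countable groups as quasi-isometry groups. arXiv:2601.06261.

\bibitem{Heinonen} J. Heinonen. \emph{Lectures on Analysis on Metric Spaces}. Springer, 2001.

\bibitem{HR} E. Hewitt, K. A. Ross. \emph{Abstract Harmonic Analysis I}. Springer, 1963.

\bibitem{Keesling} J. Keesling. Locally compact full homeomorphism groups are zero-dimensional. \emph{Proc. Amer. Math. Soc.} \textbf{29} (1971), 390--396.

\bibitem{LLR} E. Le Donne, S. Li, T. Rajala. Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces. \emph{Proc. London Math. Soc.} \textbf{115} (2017), 348--380.

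\bibitem{MS} M. Malicki, S. Solecki. Isometry groups of separable metric spaces. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{146} (2009), 67--81.

\bibitem{Manuilov} V. Manuilov. Metrics on doubles as an inverse semigroup. \emph{J. Geom. Anal.} \textbf{31} (2021), 5721--5739.

\bibitem{Paulin} F. Paulin. Un groupe hyperbolique est d\'etermin\'e par son bord. \emph{J. London Math. Soc.} \textbf{54} (1996), 50--74.

\bibitem{Sabidussi} G. Sabidussi. Graphs with given infinite group. \emph{Monatsh. Math.} \textbf{64} (1960), 64--67.

\bibitem{SX} N. Shanmugalingam, X. Xie. A rigidity property of some negatively curved solvable Lie groups. \emph{Comment. Math. Helv.} \textbf{87} (2012), 805--823.

\bibitem{Tukia} P. Tukia. A quasiconformal group not isomorphic to a M\"obius group. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{6} (1981), 149--160.

\bibitem{Whyte} K. Whyte. Coarse bundles. arXiv:1006.3347.

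\end{thebibliography}

\end{document}
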